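# A Short Proof of the Capacity-Based Exponent Bound for Concatenated Polar Coding Schemes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goldin and Burshtein bounded from below the error exponent of inner polar codes concatenated with random linear outer codes. Their bound depends on a binary memoryless symmetric (BMS) channel only through its capacity. A short, self-contained proof of this bound is presented. Every comparison between channels is obtained from one concavity lemma, which is proved by inspecting two first derivatives. The passage to finite blocklengths is reduced to rounding the outer dimensions, so no recursion for finite-length exponents and no regularity of the optimized exponent is needed.

## I. Introduction

Arıkan's polar codes [1] attain the capacity of every BMS channel under successive cancellation decoding. Their performance at moderate blocklengths can be improved by list decoding [2], or by protecting the sub-channels of a short polar code with outer codes [3]–[5].

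We consider the second approach. There are $2^\lambda$ linear outer codes of length $N_1$, and code $i$ has a $k_i\times N_1$ generator matrix $G_i$ with independent uniform binary entries. The $j$th bits of the outer codewords form the input of the $j$th of $N_1$ polar encoders of length $2^\lambda$. The total blocklength is $N=2^\lambda N_1$. The receiver decodes the outer codes in order, each by maximum likelihood for its own sub-channel, treating the earlier decisions as correct.

Goldin and Burshtein [6, Theorem 1] showed that the error exponent of this scheme is at least a quantity $\hat E_\lambda(I,R)$ determined by the capacity $I$ and the rate $R$. Theirs is the only proof known to us. It ends with a brief induction which, in addition to Gallager's coding bounds [7], rests on three longer arguments.

1. The binary symmetric channel (BSC) has the smallest random coding and expurgated exponents at a given capacity. This is due to Guillén i Fàbregas, Land and Martinez [8]. They compute a second derivative with respect to capacity, and find its sign by differentiating twice more with respect to Gallager's parameter. More general results appear in [9], [10].
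2. The capacity gap created by a polarization step lies between those of the BSC and the erasure channel. This is the extremes of information combining theorem [11], [12], [13, Theorem 4.141], which builds on Mrs. Gerber's lemma [14].
3. The optimized finite-length exponent converges as $N_1\to\infty$. In [6, Lemmas 1–3 and Appendix A] this requires an exact recursion, two inductions for the limit, and further inductions for finiteness, monotonicity and convexity in the rate.

In this work none of these results is assumed. The first two follow together from Lemma 1, because the relevant slopes are visibly monotone in the log-likelihood ratio. The third is avoided by fixing all rates and Gallager parameters before choosing $N_1$, after which rounding costs only a constant factor.

The closing induction is that of [6]. The use of Jensen's inequality and a chord follows [8], [11], [12]. The channel representation below is due to Arıkan and Telatar, as reported in [9], [15], and hyperbolic substitutions have been applied to Gallager's function before [16]. The second slope in Lemma 1 reproves Mrs. Gerber's lemma; see [17] for a related monotonicity criterion. The contribution is the shorter proof, and in particular (10) and the rounding step.

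Section II sets up the notation, Section III proves the bound, and Section IV concludes. Gallager's bounds, which [6] quotes, are derived for the present scheme in the Appendix.

## II. Background on Polar Codes

Let $W$ be a BMS channel, so that $W(y|1)=W(\pi(y)|0)$ for an involution $\pi$ of the outputs. We write sums over outputs; for densities they are read as integrals. Let $q$ be the output distribution under a uniform input, and write
$$W(y|x)=q(y)\left[1+(-1)^x\Delta(y)\right].$$
Put $D=|\Delta(Y)|\in[0,1]$, where $Y\sim q$. With $h_2$ the binary entropy function in bits, the capacity is
$$I=I(W)=\mathbb E\,c(D),\qquad c(z)\triangleq 1-h_2\!\left(\frac{1-z}{2}\right). \tag{1}$$
The function $c$ is an increasing bijection of $[0,1]$, and $c'(z)=\operatorname{artanh}(z)/\ln 2$. For the BSC of capacity $I$, the variable $D$ equals the constant $d\triangleq c^{-1}(I)$.

A polarization step produces the channels
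$$
\begin{aligned}
W^-(y_1,y_2|u_1)&=\tfrac12\sum_{u_2}W(y_1|u_1\oplus u_2)W(y_2|u_2),\\
W^+(y_1,y_2,u_1|u_2)&=\tfrac12 W(y_1|u_1\oplus u_2)W(y_2|u_2).
\end{aligned}
$$
The first expression equals $q(y_1)q(y_2)[1+(-1)^{u_1}\Delta(y_1)\Delta(y_2)]$. This and the chain rule for mutual information give
$$I(W^-)=\mathbb E\,c(DD'),\qquad I(W^-)+I(W^+)=2I, \tag{2}$$
where $D'$ is an independent copy of $D$. The two gap functions of [6] are
$$\epsilon_l(I)=I-c(d^2),\qquad \epsilon_h(I)=I-I^2. \tag{3}$$
To match the form used there, note that $c(d^2)=1-h_2(2p(1-p))$ for $p=(1-d)/2=h_2^{-1}(1-I)$.

After $\lambda$ steps there are $M=2^\lambda$ sub-channels $W_0,\dots,W_{M-1}$. The first half descend from $W^-$ and the second half from $W^+$. Equivalently [1], if $T$ is the matrix of the inner polar encoder, then up to a relabeling of outputs
$$W_i(y,u_0,\dots,u_{i-1}|u_i)=2^{1-M}\sum_{u_{i+1},\dots,u_{M-1}}W^M(y|uT). \tag{4}$$

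## III. Bounds on the Error Exponent

For $0\le\rho\le1$ let $s=1/(1+\rho)$ and
$$g_\rho(z)=\left[\tfrac12(1+z)^s+\tfrac12(1-z)^s\right]^{1+\rho}.$$
Then $\sum_y[\tfrac12W(y|0)^s+\tfrac12W(y|1)^s]^{1+\rho}=\mathbb E\,g_\rho(D)$, and the Bhattacharyya parameter is
$$Z(W)=\sum_y\sqrt{W(y|0)W(y|1)}=2\,\mathbb E\,g_1(D)-1.$$
Gallager's random coding and expurgated functions agree at $\rho=1$, so we join them into
$$
\Gamma(W,\rho)=
\begin{cases}
-\ln \mathbb E\,g_\rho(D), & 0\le\rho\le1,\\[1mm]
-\rho\ln\dfrac{1+Z(W)^{1/\rho}}{2}, & \rho\ge1.
\end{cases} \tag{5}
$$
For $R>0$ define
$$E(W,R)=\sup_{\rho\ge0}\left[\Gamma(W,\rho)-\rho R\ln2\right]. \tag{6}$$
Restricting the supremum to $\rho\le1$ gives the random coding exponent $E_r(W,R)$, and restricting it to $\rho\ge1$ gives the expurgated exponent $E_{ex}(W,R)$. As in [6], we set $E(W,0)=\infty$.

A *split* of $R\in[0,1]$ is a vector $(R_0,\dots,R_{M-1})\in[0,1]^M$ with mean $R$. The exponent of the concatenated scheme is
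$$E_\lambda(W,R)=2^{-\lambda}\sup_{\text{splits of }R}\ \min_i E(W_i,R_i). \tag{7}$$
The two halves of a split have means $r$ and $2R-r$, where
$$r\in\mathcal B\triangleq[\max(0,2R-1),\min(1,2R)].$$
For a given $r$ they are optimized independently, so (7) coincides with the recursively defined $E_\lambda$ of [6].

The bound to be proved is defined as follows. Let $\hat E_0(I,R)$ be the value of $E(\cdot,R)$ for the BSC of capacity $I$, and for $\lambda\ge1$ let
$$\hat E_\lambda(I,R)=\frac12\inf_{\epsilon_l(I)\le\epsilon\le\epsilon_h(I)}\ \sup_{r\in\mathcal B}\ \min\left[\hat E_{\lambda-1}(I-\epsilon,r),\,\hat E_{\lambda-1}(I+\epsilon,2R-r)\right]. \tag{8}$$
We use infima and suprema so that attainment need not be checked.

**Lemma 1.** *Let $f=g_\rho$ with $\rho\in[0,1]$, or let $f(z)=c(\theta z)$ with $\theta\in[0,1]$. Then*
$$(1-I)f(0)+If(1)\ \le\ \mathbb E f(D)\ \le\ f(d). \tag{9}$$

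*Proof:* It suffices to show that the continuous function $\phi=f\circ c^{-1}$ is concave on $[0,1]$. Indeed, $f(D)=\phi(c(D))$ and $\mathbb E\,c(D)=I$. The left inequality then holds because $\phi$ lies above its chord, and the right one is Jensen's inequality.

Put $z=\tanh t$ with $t>0$. The point $c(z)$ increases with $t$, and the slope of $\phi$ there is $f'(z)/c'(z)=(\ln2)f'(z)/t$. We show that this is nonincreasing in $t$.

In the first case,
$$g_\rho'(z)=\left[\frac{(1+z)^s+(1-z)^s}{2}\right]^{\rho}\cdot\frac{(1+z)^{-\rho s}-(1-z)^{-\rho s}}{2}.$$
Since $1\pm z=e^{\pm t}/\cosh t$, the powers of $\cosh t$ cancel, and the slope is
$$-(\ln 2)\,\cosh^\rho(st)\cdot\frac{\sinh(\rho st)}{t}. \tag{10}$$
Both $\cosh^\rho(st)$ and $\sinh(\rho st)/t$ are nonnegative and nondecreasing, the latter by its power series. Hence (10) is nonincreasing.

In the second case the slope is
$$\frac{\theta\operatorname{artanh}(\theta\tanh t)}{t}=\frac1t\int_0^t\frac{\theta^2}{1+(1-\theta^2)\sinh^2v}\,\mathrm dv. \tag{11}$$
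This is the average over $[0,t]$ of a nonincreasing function, so it too is nonincreasing. ∎

The first case gives $\mathbb E\,g_\rho(D)\le g_\rho(d)$. At $\rho=1$ this says that $Z(W)$ is at most the Bhattacharyya parameter of the BSC of capacity $I$. Both branches of (5) are therefore smallest for that BSC, and
$$E(W,R)\ge\hat E_0(I,R). \tag{12}$$

The second case gives $I\,c(\theta)\le\mathbb E\,c(\theta D)\le c(\theta d)$. Take $\theta=D'$ and average, and then apply the upper bound again with $\theta=d$. By (2),
$$I^2\le I(W^-)\le\mathbb E\,c(dD')\le c(d^2).$$
In view of (2) and (3), this means that
$$I(W^\pm)=I\pm\epsilon\quad\text{for some }\epsilon\in[\epsilon_l(I),\epsilon_h(I)]. \tag{13}$$

At finite $N_1$, the analysis in [6] minimizes over the outer dimensions the expression
$$S=\sum_{i:\,k_i>0}\exp\left\{-N_1\max\left[E_r\!\left(W_i,\frac{k_i}{N_1}\right),E_{ex}\!\left(W_i,\frac{k_i+2}{N_1}\right)\right]\right\}. \tag{14}$$
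We bound both $S$ and the actual block error probability $P_e$, taken with uniform messages and regarded as a function of the matrices $G_i$. For $P_e$ we use Gallager's bounds in the following form, proved in the Appendix.

**Lemma 2.** *Fix any numbers $\rho_i\ge0$. With probability at least $1-2^\lambda/N_1$ over the generator matrices,*
$$P_e\le\sum_{i:\,k_i>0}N_1^{\max(1,\rho_i)}\,2^{\rho_ik_i}e^{-N_1\Gamma(W_i,\rho_i)}.$$

We can now prove [6, Theorem 1], including the achievability of the exponent as $N_1\to\infty$.

**Theorem 1.** *Let $W$ be a BMS channel, let $R\in[0,1]$, and let $\lambda\ge0$ be an integer. Then*
$$E_\lambda(W,R)\ \ge\ \hat E_\lambda(I(W),R). \tag{15}$$
*Moreover, for every real $\tau<E_\lambda(W,R)$ there is a constant $C$ with the following property. For every $N_1$ there are outer dimensions with $\sum_ik_i=\lceil NR\rceil$ for which $S\le Ce^{-N\tau}$ and, with probability at least $1-2^\lambda/N_1$,*
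$$P_e\le CN_1^{\,C}e^{-N\tau}.$$

*Proof:* For $\lambda=0$, (15) is (12). Let $\lambda\ge1$, assume (15) for $\lambda-1$, and take $\tau<\hat E_\lambda(I,R)$. Using the $\epsilon$ of (13) in (8), we find $r\in\mathcal B$ with
$$\hat E_{\lambda-1}(I(W^-),r)>2\tau,\qquad \hat E_{\lambda-1}(I(W^+),2R-r)>2\tau.$$
The induction hypothesis supplies a split of $r$ for $W^-$ and a split of $2R-r$ for $W^+$ in which every sub-channel exponent exceeds $2^{\lambda-1}\cdot2\tau$. Together they form a split of $R$ with
$$E(W_i,R_i)>2^\lambda\tau\quad\text{for all }i. \tag{16}$$
This proves (15).

Now take any $\tau<E_\lambda(W,R)$ and, by (7), a split satisfying (16). For each $i$ with $R_i>0$, use (6) to fix a finite $\rho_i\ge0$ such that
$$\Gamma(W_i,\rho_i)-\rho_iR_i\ln2>2^\lambda\tau.$$
None of these choices involves $N_1$. The numbers $N_1R_i$ sum to $NR$, so we can choose $k_i\in\{\lfloor N_1R_i\rfloor,\lceil N_1R_i\rceil\}$ with sum $\lceil NR\rceil$. If $R_i=0$, then $k_i=0$. Otherwise $k_i\le N_1R_i+1$ gives
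$$2^{\rho_i(k_i+2)}e^{-N_1\Gamma(W_i,\rho_i)}\le 8^{\rho_i}e^{-N\tau}. \tag{17}$$
The left side of (17) bounds the $i$th term of (14). After multiplication by $N_1^{\max(1,\rho_i)}$, it also bounds the $i$th term in Lemma 2. Since $\max(1,\rho_i)\le8^{\rho_i}$, both claims hold with $C=\sum_{i:\,R_i>0}8^{\rho_i}$. ∎

## IV. Conclusion

The bound of Goldin and Burshtein was obtained from the slopes (10) and (11), one induction, and one rounding of the outer dimensions. Channel symmetry played no part in the proof of (15). That inequality therefore holds for every binary-input memoryless channel, with $I(W)$ read as the symmetric capacity.

## Appendix: Proof of Lemma 2

This is the standard argument of [7, Sections 5.6, 5.7 and 6.2], adapted to linear outer codes and successive decoding.

Suppose that a vector $v_i$, known to the receiver, is added to the $i$th outer codeword. By linearity this adds a known vector to the channel input. Applying $\pi$ to the outputs on the support of that vector recovers the original scheme, and by (4) it preserves the likelihood of every candidate message at every stage. Thus $P_e$ does not depend on the $v_i$, and we may take them independent and uniform.

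The inputs of the inner encoders are now independent and uniform. When stage $i$ is given the correct earlier codewords, it therefore decodes the code $\{mG_i+v_i\}$ over $V=W_i^{N_1}$. Let $P_i$ be its error probability given $G_i$, with ties counted as errors. The first stage to fail has correct earlier codewords, so $P_e\le\sum_{i:\,k_i>0}P_i$.

Fix $i$, and write $\rho=\rho_i$ and $\beta=2^{\rho k_i}e^{-N_1\Gamma(W_i,\rho)}$.

Suppose first that $\rho\le1$. Over the choice of $(G_i,v_i)$, the codewords are uniform and pairwise independent. Condition on the transmitted word $x$ and the output $y$. A competitor $x'$ can cause an error only if $(V(y|x')/V(y|x))^s\ge1$. The union bound, the inequality $\min(1,a)\le a^\rho$ and the identity $1-\rho s=s$ give
$$
\begin{aligned}
\mathbb E P_i&\le\sum_{x,y:\,V(y|x)>0}2^{-N_1}V(y|x)\left[2^{k_i}\sum_{x'}2^{-N_1}\frac{V(y|x')^s}{V(y|x)^s}\right]^\rho\\
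&=2^{\rho k_i}\sum_y\left[\sum_x2^{-N_1}V(y|x)^s\right]^{1+\rho}=\beta .
\end{aligned}
$$

Suppose next that $\rho>1$. The Bhattacharyya union bound gives $P_i\le\sum_{m\ne0}Z(W_i)^{\operatorname{wt}(mG_i)}$, where $\operatorname{wt}$ is the Hamming weight and $0^0=1$. The map $a\mapsto a^{1/\rho}$ is subadditive, and $mG_i$ is uniform for $m\ne0$. Hence
$$\mathbb E\left[P_i^{1/\rho}\right]\le2^{k_i}\left(\frac{1+Z(W_i)^{1/\rho}}{2}\right)^{N_1}=\beta^{1/\rho}.$$

In either case, Markov's inequality shows that $P_i>N_1^{\max(1,\rho)}\beta$ with probability at most $1/N_1$. A union bound over $i$ completes the proof. ∎
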